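\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\title[Polynomially many essential hypersurfaces]{Hyperbolic $n$-manifolds have at most polynomially many essential hypersurfaces of bounded simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a hyperbolic manifold of dimension $n\ge 4$ and finite volume $V$. We show that $M$ contains at most $\binom{CV+Ck}{Ck}$ homotopy classes of embedded essential hypersurfaces of simplicial volume at most $k$, where $C$ depends only on $n$. The bound is polynomial in each of $V$ and $k$, and is sharp up to the value of $C$. It also holds in pinched negative curvature. Polynomial growth in $k$ holds in every closed aspherical manifold with hyperbolic fundamental group. Bounds of this kind were previously known in dimension three.
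\end{abstract}

\maketitle

\section{Introduction}

A \textit{hypersurface} in an oriented $n$-manifold $M$ is a compact, orientable, properly embedded smooth submanifold of dimension $n-1$, not necessarily connected. When $M$ is closed, a hypersurface is \textit{essential} if each component is aspherical and $\pi_1$-injective. When $M$ has cusps there is a further condition at the boundary, given in Section~2. We measure a hypersurface $N$ by its simplicial volume $\|N\|$. This equals $2|\chi(N)|$ for a hyperbolic surface, and is proportional to the volume for a hyperbolic manifold of any dimension.

In this paper we bound the number of essential hypersurfaces in all dimensions. We show in Theorem~\ref{Main} that an oriented hyperbolic manifold of dimension $n\ge4$ and volume $V$ has at most
$$
\binom{\lfloor CV\rfloor+\lfloor Ck\rfloor}{\lfloor Ck\rfloor}\ \le\ \min\left\{(CV+1)^{Ck},\ (Ck+1)^{CV}\right\}
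$$
homotopy classes of essential hypersurfaces with $\|N\|\le k$. The constant $C$ depends only on $n$. In particular it does not depend on the injectivity radius. The same holds when the curvature is pinched between two negative constants. If we only assume that $M$ is closed and aspherical with word hyperbolic fundamental group, the count is still bounded by a polynomial in $k$ (Theorem~\ref{Groups}). The binomial bound is sharp up to the constant, and the number of connected hypersurfaces can already grow faster than any prescribed power of $k$ (Theorem~\ref{Lower}).

The corresponding problem in dimension three has been studied from two directions. One can fix the surface type and vary the manifold. Hass, Thompson and Tsvietkova bounded the number of closed incompressible surfaces, and of incompressible Seifert surfaces, of fixed genus in a prime alternating link complement by a polynomial in the crossing number \cite{HTT1,HTT2}. Purcell and Tsvietkova treated wider classes of cusped manifolds \cite{PT}. Lackenby and Tsvietkova then proved that a finite-volume hyperbolic 3-manifold has at most $(c_1V)^{c_2|\chi|}$ essential orientable surfaces of Euler characteristic at least $\chi$ \cite{LT}. Alternatively one can fix the manifold and let the surface grow. Jaco and Oertel showed that each genus occurs finitely often in an atoroidal manifold \cite{JO}. Dunfield, Garoufalidis and Rubinstein showed, for a broad class of 3-manifolds, that the number of closed essential surfaces is a quasi-polynomial in $|\chi|$ \cite{DGR}; see also \cite{Ellefsen}. Our estimate gives polynomial bounds in both directions for $n\ge 4$.

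It matters that the hypersurfaces are embedded. Immersed essential surfaces in a closed hyperbolic 3-manifold grow superexponentially with the genus \cite{Masters,KM}, and the same can happen in higher dimensions (Remark~\ref{Immersed}).

The three-dimensional arguments place a surface in a standard or normal position, and bound its size by an Euler characteristic or Gauss--Bonnet computation. They rely on the classification of surfaces and on the loop theorem, and neither is available in higher dimensions. We do not know of an earlier proof even of finiteness. A theorem of Delzant \cite{Delzant} shows that a closed negatively curved manifold has finitely many essential hypersurfaces with a given fundamental group. But infinitely many groups can occur below a given simplicial volume, as Dehn filling shows for hyperbolic 3-manifolds.

Our proof takes place in a 2-complex $X$ whose size is linear in $V$. A component of $N$ divides a covering graph of the 1-skeleton of $X$ into two parts, and we look for the smallest cut that does the same. The max-flow min-cut theorem produces a flow of equal value. We turn this flow into a bounded closed $(n-1)$-form, so that Gromov's inequality \cite{Gromov} bounds the cut by the simplicial volume. This is done in Section~3. The smallest cut may cross its translates. In Section~4 we remove these crossings by retracting onto the tree dual to $N$, and obtain a union of tracks in $X$, in the sense of Dunwoody \cite{Dunwoody}. We then show that the tracks determine $N$. They are in turn determined by one integer for each edge of $X$, and Section~5 counts these integers.

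Several ingredients are adapted from other work. The complex $X$ is the usual nerve of a net in the thick part, as in \cite{Gelander,BaderGS}. Minimal cuts serve as a substitute for least area surfaces \cite{FHS}, as they do in \cite{NSSS}. The retraction onto a tree is a case of the theory of injective metric spaces \cite{Lang}. Lazarovich \cite{Lazarovich} has used Mineyev's work on hyperbolic groups to compare volume with combinatorial complexity in a different problem.

\section{A complex of size linear in the volume}

We work in either of two settings.
\begin{enumerate}
\item[(A)] $M^+$ is a complete, connected, oriented Riemannian manifold of dimension $n\ge4$ and finite volume $V$, with sectional curvature in $[-b^2,-1]$. The compact manifold $M$ is obtained from $M^+$ by deleting open collar neighborhoods of the cusps.
\item[(B)] $M=M^+$ is a closed, connected, oriented, aspherical smooth manifold of dimension $n\ge3$, with word hyperbolic fundamental group. We fix any Riemannian metric on it.
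\end{enumerate}
In both cases $G=\pi_1M$, and $\wt M$ is the universal cover. Both $\wt M$ and its boundary components are contractible.

Let $N$ be a connected hypersurface, let $\wt N$ be a component of its preimage in $\wt M$, and let $H$ be the stabilizer of $\wt N$. We call $H$ the \textit{group of $N$}. It is well defined up to conjugacy. We say that $N$ is \textit{essential} if $\wt N$ is contractible and each component $P$ of $\partial\wt M$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\wt N\cap P$ is non-empty and contractible;
\item[(ii)] $\wt N\cap P$ is empty, and the subgroup of $H$ preserving $P$ has cohomological dimension at most $n-3$.
\end{enumerate}
For a surface in a cusped 3-manifold these conditions would say that it is incompressible, boundary incompressible and free of accidental parabolics. In higher dimensions, accidental parabolic subgroups of dimension less than $n-2$ are allowed.

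A disconnected hypersurface is essential if its components are. Two essential hypersurfaces are \textit{homotopic} if their components can be matched so that corresponding components have conjugate groups. For closed components this means that the two inclusions are homotopic after composing one of them with a homotopy equivalence. We write $\|N\|$ for the infimum of the $\ell^1$-norms of real fundamental cycles of $(N,\partial N)$. It is additive over components.

Let $K$ be the 2-skeleton of a smooth triangulation of $M$. Given a complex $X$ and a map $\iota\colon X\to M$, we denote by $\wt X\to X$ the pullback of $\wt M\to M$, and by $\tilde\iota\colon\wt X\to\wt M$ the lift of $\iota$. The group $G$ acts freely on $\wt X$. We do not require $\wt X$ to be simply connected. An oriented edge $e$ runs from $e^-$ to $e^+$, and $\bar e$ is its reverse.

\begin{lemma}\label{Complex}
There are a finite connected simplicial $2$-complex $X$ with $E$ edges, a map $\iota$ from $X$ to the interior of $M$, and a constant $\Lambda$, with the following properties.
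\begin{enumerate}
\item After subdividing $K$, there is a simplicial map $\nu\colon K\to X$ such that $\iota\nu$ is homotopic to the inclusion.
\item There are $G$-equivariant families of $n$-forms $\beta_v$ and $(n-1)$-forms $\theta_e$, indexed by the vertices and oriented edges of $\wt X$ and compactly supported in the interior of $\wt M$, such that
$$
\int\beta_v=1,\qquad \theta_{\bar e}=-\theta_e,\qquad d\theta_e=\beta_{e^+}-\beta_{e^-}.
$$
\item Let $N$ be a connected hypersurface with group $H$. Let $\omega=\sum_ef(e)\theta_e$, with one term for each edge of $\wt X$ and $|f|\le1$. If $\omega$ is closed and $H$-invariant, then
$$
\left|\int_{\wt N/H}\omega\right|\le\Lambda\|N\|.
$$
\end{enumerate}
In setting {\rm(A)} we can take $E\le C_0V$ and $\Lambda\le C_0$, where $C_0$ depends only on $n$ and $b$.
\end{lemma}

\begin{proof}
We begin with setting (A), where ``bounded'' will mean bounded in terms of $n$ and $b$. Fix $\varepsilon<1$, depending only on $n$ and $b$, smaller than the Margulis constant. Let $M_0$ be the set of points of $M^+$ with injectivity radius at least $\varepsilon$. By the thick-thin decomposition \cite[\S10]{BGS}, $M_0$ is compact, and is a deformation retract of the complement of finitely many disjoint simple closed geodesics. Choose horoball neighborhoods of the cusps that miss the 1-neighborhood of $M_0$. Moving along collars, we may assume that $\partial M$ lies inside these horoball neighborhoods.

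Put $\delta=\varepsilon/(100n)$ and choose a maximal $\delta$-separated subset of $M_0$. The balls of radius $\delta/2$ about its points are disjoint and embedded, so the number of points is at most a bounded multiple of $V$. The open balls of radius $\delta$ cover $M_0$, and by volume comparison each meets a bounded number of the others. Let $X$ be the 2-skeleton of the nerve of this cover. It is connected, and $E\le C_0V$.

Define $\iota$ on the whole nerve by sending each vertex to the center of its ball and extending by geodesic coning. A partition of unity gives a map from $M_0$ to the nerve. Its composition with $\iota$ moves points by at most $3\delta$, and so is homotopic to the inclusion. Since $n\ge4$, we can push the 2-complex $K$ off the short geodesics by general position, and then into $M_0$. Mapping it on to the nerve and taking a simplicial approximation gives $\nu$. This proves (1).

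For (2), let $\beta_v$ be a bump form of integral 1 and bounded norm, supported in the $\delta$-ball about $\tilde\iota(v)$. For an edge $e$, work in exponential coordinates at $\tilde\iota(e^-)$. The form $\beta_{e^+}-\beta_{e^-}$ has integral zero and is supported inside the cube $[-4\delta,4\delta]^n$. On this cube the exponential map is bilipschitz with bounded constant. The usual proof of the compactly supported Poincar\'e lemma, by iterated integration, gives a primitive $\theta_e$ of bounded norm supported in the cube. We make these choices for one vertex and one edge in each orbit, and translate.

The points $\tilde\iota(v)$ are $\delta$-separated, so a bounded number of the supports of the $\theta_e$ contain any given point. Hence the form $\omega$ in (3) has bounded norm. It vanishes on the chosen horoballs. Take a smooth fundamental cycle of $(N,\partial N)$, lift it to the cover of $M^+$ with group $H$, and straighten it by geodesic coning. Horoballs are convex, so the boundary of the cycle stays inside them during the straightening homotopy. By Stokes' theorem the integral of $\omega$ does not change. Straight $(n-1)$-simplices in curvature at most $-1$ have volume bounded in terms of $n$ \cite{IY}. This proves (3).

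In setting (B) we take $X=K$ and let $\iota$ be the inclusion. The forms in (2) exist because integration identifies $H^n_c(\wt M;\R)$ with $\R$. The function $\sum_e|\theta_e|$ is bounded, since it is continuous and $G$-invariant.

For (3) we use Mineyev's theorem \cite{Mineyev}. It states that if $G$ is hyperbolic, $W$ is a Banach space with an isometric $G$-action, and $j\ge2$, then every class in $H^j(G;W)$ is represented by a bounded cocycle. Take $j=n-1$. Let $W$ be the space of $\ell^1$ simplicial $j$-chains on $\wt M$, modulo the closure of the space of boundaries. Sending each $j$-simplex to its class in $W$ is an equivariant cocycle. Since $M$ is aspherical, this defines a class in $H^j(G;W)$. Let $z$ be a bounded cocycle representing it.

Integration of $\omega$ is an $H$-invariant functional $\lambda$ on $W$. Its norm is at most $a\|\omega\|_\infty$, where $a$ is the largest volume of a $j$-simplex. The real cocycle $\lambda\circ z|_H$ represents the class of $\omega$ in $H^j(\wt M/H;\R)=H^j(H;\R)$, and has norm at most $a\|z\|_\infty\|\omega\|_\infty$. Evaluating it on fundamental cycles of $N$ gives (3), with a constant independent of $N$.
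\end{proof}

We fix these data for Sections 3 to 5. After a small isotopy, every hypersurface is assumed to miss the images of the vertices of $X$.

\section{Cuts and flows}

In this section $N$ is a connected hypersurface, and $\wt N$ and $H$ are as above. The hypersurface $\wt N$ separates $\wt M$. Since $N$ is two-sided, $H$ preserves each side. Let $U$ be one side, and let $A$ be the set of vertices $v$ of $\wt X$ with $\tilde\iota(v)\in U$.

Let $\Gamma$ be the quotient by $H$ of the 1-skeleton of $\wt X$. It is a locally finite graph, and we regard $H$-invariant sets of vertices of $\wt X$ as sets of vertices of $\Gamma$. Since $\wt N/H$ is compact, only finitely many vertices of $\Gamma$ lie within a given distance of it. In particular only finitely many edges of $\Gamma$ have exactly one endpoint in $A$.

A \textit{cut} for $N$ is a set $B$ of vertices of $\Gamma$ that differs from $A$ by a finite set. Its \textit{size} is the number of edges of $\Gamma$ with exactly one endpoint in $B$. We denote the least size of a cut by $c(N)$.

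\begin{lemma}\label{Flow}
There is a real function $f$ on the oriented edges of $\Gamma$ such that $f(\bar e)=-f(e)$, $|f|\le1$, the sum of $f$ over the edges leaving any vertex is zero, and the sum of $f$ over the edges leaving $A$ is $c(N)$.
\end{lemma}

\begin{proof}
We may assume $c(N)>0$. Then $A$ and its complement are both infinite, since otherwise the empty set or the whole vertex set would be a cut of size zero.

Let $F$ be a finite set of vertices containing both endpoints of every edge that leaves $A$. Collapse $A-F$ to a source, collapse the other vertices outside $F$ to a sink, and delete the loops this creates. The result is a finite graph. Any set of its vertices containing the source but not the sink comes from a cut for $N$, and so has at least $c(N)$ edges leaving it. By the max-flow min-cut theorem \cite{FF}, there is a flow of value $c(N)$ that is at most 1 on each edge.

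Extending by zero, we get a function on the edges of $\Gamma$ with all the required properties, except that it is only known to be conserved at the vertices in $F$. Let $F$ exhaust the vertex set and pass to a pointwise convergent subsequence.
\end{proof}

\begin{lemma}\label{Cut}
$c(N)\le\Lambda\|N\|$.
\end{lemma}

\begin{proof}
Lift the function $f$ of Lemma~\ref{Flow} to $\wt X$, and put $\omega=\sum_ef(e)\theta_e$. The sum is locally finite and $H$-invariant. The coefficient of $\beta_v$ in $d\omega$ is the net flow into $v$, so $\omega$ is closed.

Orient $\wt N$ as part of the boundary of $U$, and set $u(v)=\int_U\beta_v$. This is an $H$-invariant function on the vertices. The forms $\theta_e$ vanish near $\partial\wt M$, so Stokes' theorem gives
$$
\int_{\wt N/H}\omega=\sum_{e\subset\Gamma}f(e)\int_{\wt N}\theta_e=\sum_{e\subset\Gamma}f(e)\big(u(e^+)-u(e^-)\big).
$$
Only finitely many terms are non-zero. Away from a bounded neighborhood of $\wt N$, the function $u$ agrees with the indicator function of $A$. So the two differ at finitely many vertices of $\Gamma$. Because $f$ is conserved at every vertex, changing $u$ at finitely many vertices does not change the last sum. Replacing $u$ by the indicator function, we find that the integral equals $-c(N)$. Now apply Lemma~\ref{Complex}(3).
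\end{proof}

\section{Standard position for essential hypersurfaces}

Now let $N$ be a hypersurface with components $N_1,\dots,N_s$. Its \textit{dual tree} $T$ has an edge for each component of the preimage of $N$ in $\wt M$, and a vertex for each complementary region. The group $G$ acts on $T$ without inversions. There is one orbit of edges for each $i$. We choose an edge $t_i$ in this orbit, with corresponding hypersurface $\wt N_i$ and stabilizer $H_i$. Edges of $T$ have length 1.

The \textit{length} of an equivariant map $\phi$ from the vertices of $\wt X$ to the vertices of $T$ is the sum of $d(\phi(e^-),\phi(e^+))$, taken over one lift $e$ of each edge of $X$.

We use two elementary facts about trees. First, a family of balls with integer radii, centered at vertices, has a common vertex if its members meet pairwise. Second, a non-empty bounded set $I$ of vertices has a \textit{center} $p$, the common midpoint of its diameters. If $r$ is half the diameter of $I$, then
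\begin{equation}\label{Center}
\max_{y\in I}d(x,y)=r+d(x,p)\qquad\text{for all }x\in T.
\end{equation}

\begin{lemma}\label{Short}
There is an equivariant map $\phi$ of length at most $2\Lambda\|N\|$.
\end{lemma}

\begin{proof}
For each $i$, let $U_i$ be a side of $\wt N_i$, let $A_i$ be the corresponding set of vertices of $\wt X$, and let $B_i$ be a cut of least size. We use these cuts to assign to each vertex $v$ of $\wt X$ a side of each edge of $T$. For the edge $gt_i$, we assign the side containing $gU_i$ if $v\in gB_i$, and the other side if not. This is well defined because $B_i$ is $H_i$-invariant. The assignments need not point toward a common vertex of $T$.

For a vertex $x$ of $T$, let $D_v(x)$ be the number of edges of $T$ for which $x$ does not lie on the side assigned to $v$. We check that this is finite. It is enough to do so when $x$ is the region containing $\tilde\iota(v)$. In that case $gt_i$ is counted exactly when $g^{-1}v$ lies in the symmetric difference of $A_i$ and $B_i$. This set consists of finitely many $H_i$-orbits, and $G$ acts freely on vertices. So only finitely many cosets $gH_i$ occur.

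Each edge between two vertices $x$ and $y$ of $T$ is counted in $D_v(x)$ or in $D_v(y)$. Hence
$$
d(x,y)\le D_v(x)+D_v(y).
$$
The balls of radius $D_v(x)$ about the vertices $x$ therefore meet pairwise. Let $I_v$ be their set of common vertices. It is non-empty and bounded. Let $p_v$ be its center. The map $v\mapsto p_v$ is equivariant.

For an edge $e$ of $\wt X$ with endpoints $v$ and $w$, let $m(e)$ be the number of edges of $T$ for which $v$ and $w$ are assigned different sides. Then $|D_v-D_w|\le m(e)$. If $y\in I_v$, then $d(x,y)\le D_w(x)+m(e)$ for every $x$. So the ball of radius $m(e)$ about $y$ meets each of the balls defining $I_w$, and therefore meets $I_w$. By symmetry, $I_v$ and $I_w$ are at Hausdorff distance at most $m(e)$. Let $r_v$ and $r_w$ be half their diameters. Applying (\ref{Center}) at $p_w$ and at $p_v$ gives
$$
r_v+d(p_v,p_w)\le r_w+m(e),\qquad r_w+d(p_v,p_w)\le r_v+m(e).
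$$
Thus $d(p_v,p_w)\le m(e)$.

The point $p_v$ is a vertex or the midpoint of an edge. Orient the edges of $T$ invariantly. Let $\phi(v)$ be $p_v$ in the first case, and the head of the edge in the second. If $m(e)=0$ then $\phi(v)=\phi(w)$. Otherwise $d(\phi(v),\phi(w))\le m(e)+1\le2m(e)$.

It remains to sum $m(e)$ over the edges of $X$. This counts the $G$-orbits of pairs $(e,gt_i)$ in which $e$ has exactly one endpoint in $gB_i$. For each $i$, the number of such orbits is the size of $B_i$. By Lemma~\ref{Cut}, the length of $\phi$ is at most $2\sum_ic(N_i)\le2\Lambda\|N\|$.
\end{proof}

The next lemma is the only place where we use that $N$ is essential. It shows that the short map $\phi$ has not lost any information about the groups $H_i$.

\begin{lemma}\label{Rigid}
Suppose that $N$ is essential. Let $T'$ be a tree on which $G$ acts without inversions, and let $\pi\colon T'\to T$ be an equivariant map taking edges onto edges. Then for each $i$, some edge of $T'$ lying over $t_i$ is preserved by $H_i$.
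\end{lemma}

\begin{proof}
We drop the index $i$. For a subgroup $J$ of $H$, write $M_J=\wt M/J$ and $N_J=\wt N/J$. The inclusion of $N_J$ in $M_J$ is a homotopy equivalence. By condition (i), each component of $\partial M_J$ that meets $N_J$ does so in a deformation retract. By condition (ii), the other components have no homology in degrees $n-2$ and $n-1$. The five lemma gives
$$
H_{n-1}(M_J,\partial M_J;\Z)\cong H_{n-1}(N_J,\partial N_J;\Z).
$$
In particular $H_{n-1}(M_H,\partial M_H;\Z)$ is infinite cyclic, generated by $[N_H]$. The image in it of $H_{n-1}(M_J,\partial M_J;\Z)$ is zero if $J$ has infinite index in $H$, and is generated by $[H:J]\,[N_H]$ otherwise.

Since $T'$ is contractible, there is an equivariant map $h\colon\wt M\to T'$, which we take transverse to the midpoints of the edges. Let $\wt Y$ be the preimage under $\pi h$ of the midpoint of $t$, and put $Y=\wt Y/H$. As $H$ is the full stabilizer of $t$, the hypersurface $Y$ projects injectively onto a closed subset of $M$, and is compact.

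There is also an equivariant map $\wt M\to T$ for which the preimage of this midpoint is $\wt N$. It is equivariantly homotopic to $\pi h$. After making the homotopy transverse, the preimage of the midpoint gives a compact cobordism in $M_H\times[0,1]$. Hence $[Y]=[N_H]$, and some component $Y_0$ of $Y$ has class $m[N_H]$ with $m\ne0$.

We claim that $m=\pm1$. If $Y_0$ does not separate $M_H$, some loop crosses it exactly once. If it does separate, then neither side is compact, since its class is non-zero. In that case some proper line crosses it exactly once. In both cases we have a locally finite 1-cycle whose intersection number with $m[N_H]$ is $\pm1$. This proves the claim.

Let $J$ be the image of $\pi_1Y_0$ in $H$. Then $Y_0$ lifts to $M_J$, so $[N_H]$ lies in the image of $H_{n-1}(M_J,\partial M_J;\Z)$. By the first paragraph, $J=H$. The preimage of $Y_0$ in $\wt M$ is therefore connected. It is sent by $h$ to the midpoint of a single edge of $T'$. This edge lies over $t$ and is preserved by $H$.
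\end{proof}

A \textit{pattern} in a 2-complex is a subset that misses the vertices, meets each edge in finitely many points, and meets each triangle in disjoint straight arcs joining distinct sides. Its components are \textit{tracks} \cite{Dunwoody}. The \textit{weight} of a pattern on an edge is its number of points there. The three weights on a triangle determine the number of arcs at each corner. So a pattern is determined by its weights, up to an isotopy preserving every simplex.

The \textit{group} of a track in $X$ is the stabilizer in $G$ of a component of its preimage in $\wt X$. Its conjugacy class does not change under such isotopies. We say that a pattern in $X$ is a \textit{standard position} for $N$ if it consists of $s$ tracks whose groups are conjugate to $H_1,\dots,H_s$ respectively.

\begin{lemma}\label{Standard}
Every essential hypersurface $N$ has a standard position of total weight at most $2\Lambda\|N\|$.
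\end{lemma}

\begin{proof}
Take $\phi$ from Lemma~\ref{Short} and extend it linearly over the edges of $\wt X$. The boundary of a triangle then maps onto a tripod in $T$, possibly degenerate. Extend $\phi$ over the triangle so that the preimage of each interior point of a leg is a straight arc cutting off the corresponding corner. The preimage of the set of midpoints of edges of $T$ is a $G$-invariant pattern in $\wt X$. It descends to a pattern in $X$ whose total weight is the length of $\phi$.

By Lemma~\ref{Complex}(1), the map $\nu$ lifts to an equivariant simplicial map $\tilde\nu\colon\wt K\to\wt X$, where $\wt K$ is the 2-skeleton of $\wt M$. Pull the pattern back to $\wt K$. Its tracks are two-sided and $\wt K$ is simply connected, so each track separates. Thus the tracks and their complementary regions are the edges and vertices of a tree $T'$. The map $\phi\tilde\nu$ induces an equivariant map $T'\to T$ taking edges onto edges.

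By Lemma~\ref{Rigid}, some track in $\wt K$ lying over $t_i$ is preserved by $H_i$. Its image under $\tilde\nu$ is contained in a single track $\tilde\tau_i$ of $\wt X$, which is then also preserved by $H_i$. Conversely, an element preserving $\tilde\tau_i$ fixes the midpoint of $t_i$, and so lies in $H_i$. Therefore the image $\tau_i$ of $\tilde\tau_i$ in $X$ is a track with group $H_i$.

The tracks $\tau_1,\dots,\tau_s$ are distinct, because they lie over different orbits of edges of $T$. Discard all the other tracks.
\end{proof}

\section{The number of hypersurfaces of bounded simplicial volume}

\begin{lemma}\label{Count}
There are at most $\binom{E+\lfloor2\Lambda k\rfloor}{E}$ homotopy classes of essential hypersurfaces $N$ in $M$ with $\|N\|\le k$.
\end{lemma}

\begin{proof}
Choose a standard position for each class, using Lemma~\ref{Standard}. Its weights form a list of $E$ non-negative integers with sum at most $2\Lambda k$. The list determines the pattern, hence its tracks, hence the conjugacy classes of $H_1,\dots,H_s$ with their multiplicities. So different homotopy classes give different lists. The binomial coefficient is the number of such lists.
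\end{proof}

\begin{theorem}\label{Main}
For each $n\ge4$ and $b\ge1$ there is a constant $C$ with the following property. In a complete oriented Riemannian $n$-manifold of finite volume $V$, with sectional curvature in $[-b^2,-1]$, the number of homotopy classes of essential hypersurfaces of simplicial volume at most $k$ is at most
$$
\binom{\lfloor CV\rfloor+\lfloor Ck\rfloor}{\lfloor Ck\rfloor}.
$$
In particular it is at most $(CV+1)^{Ck}$, and at most $(Ck+1)^{CV}$.
\end{theorem}

\begin{proof}
This is setting (A). Take $C=2C_0$, where $C_0$ is the constant of Lemma~\ref{Complex}, and apply Lemma~\ref{Count}. The coefficient $\binom{p+q}{q}$ increases with both $p$ and $q$. It is bounded by $(p+1)^q$ and by $(q+1)^p$.
\end{proof}

\begin{theorem}\label{Groups}
Let $M$ be a closed, oriented, aspherical smooth manifold of dimension $n\ge3$ with word hyperbolic fundamental group, and let $E$ be the number of edges in a smooth triangulation of $M$. There is a constant $C_M$ such that, for every $k$, there are at most $(C_Mk+1)^E$ homotopy classes of essential hypersurfaces in $M$ of simplicial volume at most $k$.
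\end{theorem}

\begin{proof}
This is setting (B), where $X$ is the 2-skeleton of the triangulation. Apply Lemma~\ref{Count} with $C_M=2\Lambda$.
\end{proof}

\begin{remark}
In a closed oriented hyperbolic 4-manifold $M$, a connected essential hypersurface is a hyperbolic 3-manifold, by geometrization. The volume of $M$ is proportional to $\chi(M)$. So up to homotopy, $M$ contains at most $(C\chi(M))^{Cv}$ embedded $\pi_1$-injective orientable hyperbolic 3-manifolds of volume at most $v$, where $C$ is a universal constant. The hypersurfaces need not be totally geodesic, and no quasiconvexity is assumed.
\end{remark}

\begin{remark}
Every track has weight at least 1. So Lemma~\ref{Standard} also shows that each non-empty essential hypersurface has $\|N\|\ge1/(2\Lambda)$. In setting (A) this lower bound depends only on $n$ and $b$.
\end{remark}

\begin{remark}
Our theorems count homotopy classes. We make no claim about isotopy classes, for which Waldhausen's theorem is not available above dimension three. The assumption $n\ge4$ in Theorem~\ref{Main} was used to move $K$ off the short geodesics. In dimension three this step fails, and we refer to \cite{LT} for a bound that is independent of the injectivity radius.
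\end{remark}

\section{Manifolds with many essential hypersurfaces}

We finish with examples. The construction combines the method of \cite{Lubotzky} for producing non-separating hypersurfaces with a standard combination argument, as in \cite{BC}.

Let $\Gamma_0$ be a torsion-free principal congruence subgroup, of level greater than two, in the group of orientation-preserving isometries of $\HH^n$ defined over $\Z[\sqrt2]$ by the form $x_1^2+\dots+x_n^2-\sqrt2x_0^2$. It is cocompact. Bergeron, Haglund and Wise proved that its convex cocompact subgroups are separable \cite{BHW}. By Scott's criterion \cite{Scott}, any compact subset of the cover given by such a subgroup embeds in a finite cover of $\HH^n/\Gamma_0$.

\begin{lemma}\label{Crossing}
For each $n\ge4$ and $d\ge1$, some closed oriented hyperbolic $n$-manifold $M$ contains connected totally geodesic hypersurfaces $F,F_1,\dots,F_d$, all isometric to one another, with the following properties.
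\begin{enumerate}
\item The $F_i$ are disjoint, and $F_i$ meets $F$ orthogonally in a connected submanifold $\Sigma_i$.
\item The complements $F_i-\Sigma_i$ and $F-\bigcup_i\Sigma_i$ are connected.
\item The union $\mathcal K=F\cup F_1\cup\dots\cup F_d$ is $\pi_1$-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1$ and $P_2$ be the orthogonal hyperplanes $x_1=0$ and $x_2=0$. Their stabilizers in $\Gamma_0$ act cocompactly on them and preserve their sides. The subgroup $\Delta$ preserving both acts cocompactly on $P_1\cap P_2$. The isometry $\sigma$ that exchanges $x_1$ and $x_2$ normalizes $\Gamma_0$, commutes with $\Delta$, and fixes $P_1\cap P_2$ pointwise.

Fix a large number $R$. By separability there is a closed quotient $F'$ of $P_1$, by a subgroup of $\Gamma_0$ containing $\Delta$, in which $\Sigma=(P_1\cap P_2)/\Delta$ embeds together with its $R$-neighborhood. The pieces of $F'$ cut along $\Sigma$ are compact hyperbolic manifolds with geodesic boundary. So every vertex of the tree dual to $\Sigma$ has infinite valence. Using separability of $\Delta$ again, we find a finite regular cover $F\to F'$ in which the graph dual to the preimage of $\Sigma$ has valence at least $2d+2$ at every vertex. This graph has first Betti number at least $d$. Hence there are components $\Sigma_1,\dots,\Sigma_d$ of the preimage whose union does not separate $F$. The deck group permutes the components transitively, so we may assume that $\Sigma_1$ is the image of $P_1\cap P_2$.

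Applying $\sigma$ gives a quotient $\sigma F$ of $P_2$, which also contains $\Sigma_1$ as a non-separating hypersurface. The immersions of $F$ and $\sigma F$ in $\HH^n/\Gamma_0$ agree on $\Sigma_1$ and are orthogonal along it. For each $i$, attach a copy $F_i$ of $\sigma F$ to $F$ by a deck transformation taking $\Sigma_1$ to $\Sigma_i$. This gives a locally CAT$(-1)$ space $\mathcal K$, with a map to $\HH^n/\Gamma_0$.

A geodesic in the universal cover of $\mathcal K$ develops to a broken geodesic in $\HH^n$. The angles at its corners are at least $\pi/2$, and each segment between two corners has length at least $R$. For large $R$, such paths are uniform quasigeodesics with distinct endpoints. So $\pi_1\mathcal K$ injects in $\Gamma_0$ with convex cocompact image, and $\mathcal K$ embeds in the corresponding cover. By separability it embeds in a finite cover $M$.
\end{proof}

\begin{theorem}\label{Lower}
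Let $n\ge4$.
\begin{enumerate}
\item For every $d$ there are a closed hyperbolic $n$-manifold and a constant $c>0$ such that, for all large $k$, the manifold contains at least $ck^d$ homotopy classes of connected essential hypersurfaces of simplicial volume at most $k$.
\item There are constants $V_0,k_0>0$ and, for each $m\ge1$, a closed hyperbolic $n$-manifold of volume $mV_0$ which, for every $j\ge1$, contains at least $\binom{m+j}{j}-1$ homotopy classes of essential hypersurfaces of simplicial volume at most $jk_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $M$ from Lemma~\ref{Crossing} and orient the hypersurfaces. Given positive integers $a=(a_1,\dots,a_d)$, let $N_a$ be the oriented cut-and-paste sum of $F$ with $a_i$ parallel copies of each $F_i$. Abstractly, $N_a$ is obtained by cutting $F$ along each $\Sigma_i$ and inserting there a chain of $a_i$ copies of $F_i$ cut along $\Sigma_i$. By Lemma~\ref{Crossing}(2) it is connected. It is a closed hyperbolic manifold, since its pieces are glued by isometries of their geodesic boundaries. So it is aspherical, and $\|N_a\|=(1+\sum_ia_i)\|F\|$.

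The inclusion of $N_a$ is homotopic to the natural map $N_a\to\mathcal K$. This map is locally an isometric embedding into a locally CAT$(-1)$ space, and is therefore $\pi_1$-injective. By Lemma~\ref{Crossing}(3), $N_a$ is essential.

Choose a loop in $F$ that crosses $\Sigma_i$ once and misses the other $\Sigma_l$, and push it off $F$ to one side. Its intersection number with $N_a$ is $\pm a_i$. So different vectors $a$ give non-homotopic hypersurfaces. Counting the vectors with $(1+\sum_ia_i)\|F\|\le k$ proves (1).

For (2), take $d=1$. The loop just constructed crosses $F_1$ once, so $F_1$ is non-separating. The $m$-fold cyclic cover of $M$ dual to $F_1$ contains $m$ disjoint copies of $F_1$. They are distinct totally geodesic hypersurfaces, so no two are homotopic. Taking parallel copies of them, at least one and at most $j$ in all, gives $\binom{m+j}{j}-1$ homotopy classes. We set $V_0=\operatorname{vol}(M)$ and $k_0=\|F_1\|$.
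\end{proof}

\begin{remark}\label{Immersed}
When $d\ge2$, the group $\pi_1F$ maps onto a free group of rank two. It therefore has at least $(j-1)!$ conjugacy classes of subgroups of index $j$. Since $F$ is embedded and totally geodesic, these remain non-conjugate in $\pi_1M$. They give at least $(j-1)!$ homotopy classes of immersed essential hypersurfaces of simplicial volume $j\|F\|$. By Theorem~\ref{Main}, the number of embedded ones in the same manifold is bounded by a polynomial in $j$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BaderGS} U. Bader, T. Gelander and R. Sauer, \emph{Homology and homotopy complexity in negative curvature}, J. Eur. Math. Soc. 22 (2020).

\bibitem{BC} M. Baker and D. Cooper, \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds}, J. Topol. 1 (2008).

\bibitem{BGS} W. Ballmann, M. Gromov and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Progress in Mathematics 61, Birkh\"auser, 1985.

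\bibitem{BHW} N. Bergeron, F. Haglund and D. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. 83 (2011).

\bibitem{Delzant} T. Delzant, \emph{L'image d'un groupe dans un groupe hyperbolique}, Comment. Math. Helv. 70 (1995).

\bibitem{DGR} N. Dunfield, S. Garoufalidis and J. H. Rubinstein, \emph{Counting essential surfaces in 3-manifolds}, Invent. Math. 228 (2022).

\bibitem{Dunwoody} M. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem{Ellefsen} B. Ellefsen, \emph{Growth rate of essential surfaces via measured laminations}, arXiv:2608.08833.

\bibitem{FF} L. Ford and D. Fulkerson, \emph{Maximal flow through a network}, Canad. J. Math. 8 (1956).

\bibitem{FHS} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. 71 (1983).

\bibitem{Gelander} T. Gelander, \emph{Homotopy type and volume of locally symmetric manifolds}, Duke Math. J. 124 (2004).

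\bibitem{Gromov} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982).

\bibitem{HTT1} J. Hass, A. Thompson and A. Tsvietkova, \emph{The number of surfaces of fixed genus in an alternating link complement}, Int. Math. Res. Not. (2017).

\bibitem{HTT2} J. Hass, A. Thompson and A. Tsvietkova, \emph{Alternating links have at most polynomially many Seifert surfaces of fixed genus}, arXiv:1809.10996.

\bibitem{IY} H. Inoue and K. Yano, \emph{The Gromov invariant of negatively curved manifolds}, Topology 21 (1982).

\bibitem{JO} W. Jaco and U. Oertel, \emph{An algorithm to decide if a 3-manifold is a Haken manifold}, Topology 23 (1984).

\bibitem{KM} J. Kahn and V. Markovi\'c, \emph{Counting essential surfaces in a closed hyperbolic three-manifold}, Geom. Topol. 16 (2012).

\bibitem{LT} M. Lackenby and A. Tsvietkova, \emph{Polynomially many surfaces of fixed Euler characteristic in a hyperbolic 3-manifold}, arXiv:2603.03716.

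\bibitem{Lang} U. Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. 5 (2013).

\bibitem{Lazarovich} N. Lazarovich, \emph{Finite index rigidity of hyperbolic groups}, preprint, 2023.

\bibitem{Lubotzky} A. Lubotzky, \emph{Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups 1 (1996).

\bibitem{Masters} J. Masters, \emph{Counting immersed surfaces in hyperbolic 3-manifolds}, Algebr. Geom. Topol. 5 (2005).

\bibitem{Mineyev} I. Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. 11 (2001).

\bibitem{NSSS} G. Niblo, M. Sageev, P. Scott and G. Swarup, \emph{Minimal cubings}, Internat. J. Algebra Comput. 15 (2005).

\bibitem{PT} J. Purcell and A. Tsvietkova, \emph{Polynomial bounds for surfaces in cusped 3-manifolds}, arXiv:2311.08567.

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978).

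\end{thebibliography}

\end{document}
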